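\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}

\begin{document}

\title[Algebraic cycles and $SU(p,1)$]{Algebraic cycles on abelian varieties associated to $SU(p,1)$}
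\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian variety whose derived Hodge group is, over $\bR$, a product of groups $SU(p,1)$. Abdulali proved that $A$ is dominated by abelian varieties. We show that the general Hodge conjecture for all powers of $A$ follows from the usual Hodge conjecture in codimension two on a single abelian variety. We construct the required cycles when $A$ is the Prym variety of a cyclic cover of an elliptic curve with $p+1$ branch points, and on the entire families attached to the standard groups $SU(p,1)$ over $\bQ(\sqrt{-3})$ with $p\le5$. This proves the general Hodge conjecture for all powers of these varieties. They include simple abelian varieties of arbitrarily large dimension, and tenfolds with endomorphism ring $\bZ$ and Hodge group of type $\mathsf A_5$.
\end{abstract}

\maketitle

\section{Introduction}

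This paper concerns the general Hodge conjecture for abelian varieties whose Hodge group is built from unitary groups of signature $(p,1)$. The Tate twists which the conjecture calls for are known to exist in the cohomology of other abelian varieties. We ask when the isomorphisms involved come from algebraic cycles.

The \emph{level} of a Hodge structure $V$ is the largest $a-b$ with $V^{a,b}\ne0$. For a smooth projective variety $X$, let $N^cH^n(X)$ be the space of classes supported in codimension $c$. The general Hodge conjecture asserts that $N^cH^n(X,\bQ)$ contains every Hodge substructure of $H^n(X,\bQ)$ of level at most $n-2c$. One says that $X$ is \emph{dominated} by a class $\mathcal X$ if each irreducible Hodge structure of level $\ell$ in its cohomology occurs, up to Tate twist, in $H^\ell(X',\bQ)$ for some $X'\in\mathcal X$. In that case the general Hodge conjecture for $X$ is a consequence of the usual one for the products $X\times X'$ \cite[p.~301]{Gro}.

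Call an abelian variety \emph{of ball type} if the real Lie algebra of its derived Hodge group is a sum of algebras $\fsu(p,1)$ with $p>1$; the value of $p$ may vary with the summand. Abdulali \cite[Theorem~10]{Abd} proved that an abelian variety whose derived Hodge group is, over $\bR$, a product of groups $SU(p,1)$ is dominated by abelian varieties. This leaves the usual Hodge conjecture to be proved, in all codimensions, for infinitely many varieties. For $p\ge3$ these involve Satake's families, which are not of \textsc{pel}-type.

We strengthen the theorem in two ways. For every $A$ of ball type there is one abelian variety $B$ such that the usual Hodge conjecture for $H^4(B^4,\bQ)$, or equivalently the general Hodge conjecture for $H^3(B^3,\bQ)$, implies the general Hodge conjecture for all powers of $A$ (Theorem~\ref{reduction}). We then construct the missing cycles, and so prove the general Hodge conjecture for arbitrary products of abelian varieties of the following kinds (Theorem~\ref{main}).
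\begin{itemize}
\item[(a)] Abelian varieties whose derived Hodge group is isogenous to $SU(W)$, where $W$ is a hermitian space of signature $(p,1)$ over $\bQ(\sqrt{-3})$, $2\le p\le5$, and $\det W=-1$ if $p=5$. These include the general members of a five-dimensional family of tenfolds with endomorphism ring $\bZ$ and Hodge group a form of $SL_6/\mu_3$.
\item[(b)] Prym varieties of cyclic covers of elliptic curves with $p+1$ branch points, whenever they satisfy Abdulali's hypothesis for this $p$. For each $p\in\{2,3,4,5\}$ these include simple abelian varieties with derived Hodge group $SU(p,1)^r$ over $\bR$ and $r$ arbitrarily large.
\end{itemize}
Factors of CM-type may be added. The general statements use the recent proof of the Hodge conjecture for CM abelian varieties \cite{OCM} (see also \cite{Mil}). The powers of the tenfolds, and of the examples with large $r$, do not depend on it. We do not prove the general Hodge conjecture for every abelian variety of ball type; see Remark~\ref{limits}.

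For $p=2$ the cycles needed are Weil classes. Some of these were constructed by Schoen \cite{Sch1} and Markman \cite{Mar}, and applications to the general Hodge conjecture appear in \cite{AbdIV,Sch2}. The \emph{usual} Hodge conjecture for powers is the subject of the preprints \cite{OWeil}, for abelian varieties of dimension at most five with an imaginary quadratic action, and \cite{OCov}, for Jacobians of very general abelian covers. Those statements do not cover Satake's varieties, and Theorem~\ref{reduction} shows that cycles on the latter cannot be avoided. Over an imaginary quadratic field, van Geemen \cite{vG} identified Satake's varieties with factors of Kuga--Satake varieties. The preprint \cite{OKS}, which asserts that the Kuga--Satake correspondence of every K3 surface is algebraic, therefore bears on case (a). We have not verified it and do not use it; the examples in (b) with $r>1$ do not arise from K3 surfaces. Our reduction to codimension two is an analogue of Hazama's for CM abelian varieties \cite{Haz}.

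The construction has two steps. As in \cite{Sch1}, we realize the $k$-th exterior power of an eigenspace in the cohomology of a curve on a cyclic cover of the $k$-th symmetric power of the base. When the base is elliptic, this cover is fibered over a \emph{curve}, and Abdulali's hypothesis says precisely that the relevant Hodge structure on the fibers is a multiple of one fixed CM Hodge structure. It then suffices to construct cycles on the fibers. When these are surfaces, we do so by means of a uniruled threefold.

\begin{notations}
The ground field is $\bC$. A prime on a group denotes its derived group. We write $G(X)$ for the Hodge group of an abelian variety $X$, and $\langle a\rangle$ for the fractional part of $a$. Throughout, $K=\bQ(\sqrt{-3})$, and $E$ is the elliptic curve $y^2=x^3+1$. Algebraic correspondences may have complex coefficients.
\end{notations}

\section{Preliminaries}

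\subsection{The group fixing algebraic classes}
For an abelian variety $X$, let $M(X)\subset GL(H^1(X,\bQ))$ be the algebraic group fixing the algebraic classes on all powers of $X$. Homological motives of abelian varieties form a semisimple tannakian category (Lieberman \cite{Lie}, Jannsen \cite{Jan}). Hence $M(X)$ is reductive, and its invariants in the cohomology of the powers of $X$ are exactly the algebraic classes. We have $G(X)\subset M(X)$, with equality if and only if the usual Hodge conjecture holds for all powers of $X$.

The projections $G(X\times X')\to G(X)$ and $M(X\times X')\to M(X)$ are surjective. Let $G\subset M$ be the groups of complex points of the two inverse limits. A \emph{module} over either group is a finite-dimensional algebraic representation over $\bC$. Tate twists are invisible in these modules. A linear map between cohomology groups of abelian varieties is $M$-equivariant if and only if it is induced by an algebraic correspondence. The same holds for products of curves, since the isomorphism between $H^1$ of a curve and of its Jacobian is algebraic in both directions.

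As the groups are defined over $\bQ$, a module $U$ has a conjugate $\sigma U$ for each $\sigma\in\Aut(\bC)$. If $U\subset H^n(X,\bQ)\otimes\bC$, then $\sigma U=(1\otimes\sigma)U$.

We say that an $M$-module is \emph{of degree one} if it embeds $M$-equivariantly in $H^1(X,\bC)$ for some abelian variety $X$. Such modules are closed under sums, submodules, quotients, duals and conjugation.

\begin{lemma}\label{degreeone}
\textup{(1)} A $G$-submodule of a module of degree one is an $M$-submodule. A $G$-homomorphism between modules of degree one is an $M$-homomorphism.

\textup{(2)} For an abelian variety $X$, every $M$-submodule of $N^cH^{2c+1}(X,\bC)$ is of degree one.
\end{lemma}

\begin{proof}
The $G$-endomorphisms of $H^1(X,\bC)$ come from $\End(X)\otimes\bC$, which gives (1). By \cite[8.2.8]{DelH}, $N^cH^{2c+1}(X,\bC)$ is the sum of the images of Gysin maps from groups $H^1(Z,\bC)$, with $Z$ smooth and projective. Composing with the pullback from the Albanese variety of $Z$ exhibits each image as a quotient of a module of degree one.
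\end{proof}

\subsection{Hodge weights}
The Hodge decomposition defines a cocharacter of $G$, acting on $H^{a,b}$ with weight $a-b$. Its weights on a $G$-module $U$ are the \emph{Hodge weights} of $U$. Let $\ell(U)$ be the largest Hodge weight of any conjugate of $U$.

If $U\subset H^n(X,\bC)$, the sum of its conjugates is $V_\bC$ for a Hodge substructure $V$ of level $\ell(U)$, which we call the \emph{envelope} of $U$. Every irreducible $G$-module occurs in the cohomology of an abelian variety. Consequently $G$ acts trivially on $U$ if $\ell(U)=0$. If all conjugates of $U$ have Hodge weights in $\{\pm1\}$, then $U$ embeds $G$-equivariantly in the $H^1$ of an abelian variety, by Riemann's theorem.

We shall use two results on abelian varieties of CM-type.

\begin{theorem}\label{cm}
\textup{(1) (Abdulali \cite[Theorem~3]{AbdCM})} Every one-dimensional $G$-module $\psi$ occurs in $H^{\ell(\psi)}(X_0,\bC)$ for some abelian variety $X_0$ of CM-type.

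\textup{(2) (\cite{OCM}; see \cite[Theorem~2.1]{Mil})} The usual Hodge conjecture holds for abelian varieties of CM-type.
\end{theorem}

\section{Algebraic pairs}

We now isolate the cycles on which the general Hodge conjecture depends.

\begin{definition}
A \emph{ball pair} $(Y,\chi)$ consists of two $M$-modules of degree one, with $\dim\chi=1$ and $\dim Y=m=p+1\ge3$, such that for every $\sigma\in\Aut(\bC)$ the Hodge weight of $\sigma\chi$ occurs in $\sigma Y$ with multiplicity $p$. Put
\[
Y_k=\textstyle\bigwedge^kY\otimes\chi^{1-k},\qquad 0\le k\le m.
\]
The pair is \emph{algebraic} if all the $M$-modules $Y_k$ are of degree one.
\end{definition}

If $\sigma\chi$ has Hodge weight $\varepsilon=\pm1$, then $\sigma Y_k$ has Hodge weights $\varepsilon$ and $-\varepsilon$, with multiplicities $\binom pk$ and $\binom p{k-1}$. So \emph{as a $G$-module}, $Y_k$ always occurs in the $H^1$ of an abelian variety. This gives Satake's varieties \cite{Sat}, described as half twists in the manner of \cite{vG}. Conjugates of algebraic pairs are algebraic.

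\begin{lemma}\label{half}
A ball pair $(Y,\chi)$ is algebraic in each of the following cases.
\begin{enumerate}
\item $Y_k$ is of degree one for $2\le k\le\lceil m/2\rceil$.
\item $(Y\oplus\chi^{\oplus a},\chi)$ is algebraic for some $a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\delta=\bigwedge^mY\otimes\chi^{2-m}$. Then $Y_{m-k}\cong Y_k^\vee\otimes\delta$ as $M$-modules. Since $\ell(\delta)=0$, a basis vector $b$ of $\delta$ is fixed by $G$. For $k=\lfloor m/2\rfloor$, the map $v\mapsto v\otimes b$ from $Y_k^\vee$ to $Y_k^\vee\otimes\delta$ is a $G$-isomorphism between modules of degree one. It is $M$-equivariant by Lemma~\ref{degreeone}, so $M$ fixes $b$. Hence $Y_{m-k}\cong Y_k^\vee$ for all $k$.

(2) $Y_k$ is a submodule of $(Y\oplus\chi^{\oplus a})_k$.
\end{proof}

\begin{lemma}\label{families}
Let $\mathcal P\to\mathcal S$ be an abelian scheme over a smooth irreducible variety, with an action of a number field up to isogeny. Let $Y_s\subset H^1(\mathcal P_s,\bC)$ be the eigenspace of a fixed embedding of the field. Suppose that the $(Y_s,\chi)$ are ball pairs, for a fixed $\chi\subset H^1(X_0,\bC)$. If the set of $s$ for which the pair is algebraic is not contained in a countable union of proper closed subvarieties, then it is all of $\mathcal S$.
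\end{lemma}

\begin{proof}
For $k\ge1$, the envelopes of $(Y_s)_k$ in $H^{2k-1}(\mathcal P_s\times X_0^{k-1},\bQ)$ form a polarizable variation of level one with an integral structure. After a Tate twist it is the $H^1$ of an abelian scheme $\mathcal P^{(k)}\to\math\mathcal S$ \cite{Bor}. The inclusion of the envelope is a flat family of Hodge classes on the varieties $\mathcal P^{(k)}_s\times\mathcal P_s\times X_0^{k-1}$. By Lemma~\ref{degreeone}, the class at $s$ is algebraic exactly when $(Y_s)_k$ is of degree one. The locus where a flat class is algebraic is a countable union of closed subvarieties, because the relative Hilbert scheme has countably many components, each proper over $\mathcal S$.
\end{proof}

For the rest of this section, $A$ is of ball type, and
\[
\Lie G'(A)_\bC=\bigoplus_\alpha\fg_\alpha,\qquad \fg_\alpha\cong\fsl_{p_\alpha+1}.
\]
The next lemma restates the construction of the \textsc{pel}-family in \cite[Theorem~8]{Abd}, which is due to Satake.

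\begin{lemma}\label{existence}
For each $\alpha$ there is a ball pair $(Y_\alpha,\chi_\alpha)$ such that $\Lie G'$ acts on $Y_\alpha$ through an isomorphism $\fg_\alpha\cong\fsl(Y_\alpha)$.
\end{lemma}

\begin{proof}
Let $\fg$ be the $\bQ$-simple ideal of $\Lie G'(A)$ with $\fg_\alpha\subset\fg_\bC$, and put $p=p_\alpha$. Let $W$ be an irreducible rational representation of $\fg$ whose complexification contains the standard representation of $\fg_\alpha$. The constituents of $W_\bC$ are the standard representations of the factors of $\fg_\bC$ and their duals. Their isomorphism classes correspond to the embeddings of the center $L$ of $\End_\fg W$. Complex conjugation acts on these classes as duality, which has no fixed point and commutes with $\Aut(\bC)$. Thus $L$ is a CM field.

The Hodge weights on $\fg_\bC$ are the eigenvalues $0,\pm2$ of $\operatorname{ad}e$ for an element $e\in i\fg_\bR$, whose centralizer in $\fg_\bR$ is maximal compact. On each constituent of $W_\bC$, therefore, $e$ has two eigenvalues differing by $2$, with multiplicities $p$ and $1$ in some order. Give the larger one type $(1,0)$ and the smaller one type $(0,1)$. This defines a Hodge structure on $W$ which commutes with $\End_\fg W$, and for which $\fg\to\End W$ is a morphism. The circle acts through the connected $\bQ$-group generated by $\fg$ and the norm one torus of $L$, and the Weil operator induces a Cartan involution of this group. Hence $W$ is polarizable \cite[1.1.15]{DelS}.

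Let $Y_\alpha\subset W_\bC$ be a copy of the standard representation of $\fg_\alpha$. It is $G$-stable, and $\fg_\alpha\to\fsl(Y_\alpha)$ is a $G$-isomorphism. This gives the asserted action of $\Lie G'$. The embeddings of $L$ whose constituents have Hodge numbers $(p,1)$ form a CM type. Take for $\chi_\alpha$ the eigenline, in the $H^1$ of an abelian variety of this type, of the embedding belonging to $Y_\alpha$.
\end{proof}

Fix any pairs as in Lemma~\ref{existence}, and write $Y_{\alpha,k}=(Y_\alpha)_k$. Let $p=\max p_\alpha$. For $0\le k\le p$, let $A_k$ be an abelian variety whose $H^1$ is, up to Tate twists, the sum of the envelopes of the $Y_{\alpha,k}$ with $p_\alpha\ge k$. Put
\[
B=A_0\times A_1\times\dots\times A_p .
\]
Call $X$ a \emph{companion} of $A$ if $G'(A\times X)\to G'(A)$ is an isogeny. The companions are closed under products and isogeny factors. They include $A$, $B$, and all abelian varieties of CM-type. The following is, in substance, the argument of \cite{Abd}.

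\begin{lemma}\label{domination}
Let $X$ be a companion of $A$. Every irreducible $G$-submodule of $H^1(X,\bC)$ is one-dimensional or is $G$-isomorphic to some $Y_{\alpha,k}$. Moreover, $X$ is dominated by the varieties $B^a\times X_0$ with $X_0$ of CM-type.
\end{lemma}

\begin{proof}
Let $U\subset H^n(X,\bC)$ be an irreducible $G$-module. The $Y_{\alpha,k}$ with $1\le k\le p_\alpha$ are the fundamental representations of $\bigoplus\fg_\alpha$. Hence $U\cong U_0\otimes\psi$, where $\dim\psi=1$ and $U_0$ is the highest weight constituent of a tensor product of, say, $a$ of them.

Choose a Borel subgroup for which the Hodge cocharacter is dominant. In every conjugate of each of these $Y_{\alpha,k}$, the highest weight vector has Hodge weight $1$. So the largest Hodge weight of every conjugate of $U_0$ is $a$, and
\[
\ell(U)=a+\ell(\psi).
\]
For $n=1$ this forces either $a=0$, or $a=1$ and $\psi$ trivial. In general, Theorem~\ref{cm}(1) shows that $U$ occurs in $H^{\ell(U)}(B^a\times X_0,\bC)$. An irreducible rational Hodge structure containing $U$ therefore occurs, up to Tate twist, in $H^{\ell(U)}(B^a\times X_0,\bQ)$.
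\end{proof}

\begin{theorem}\label{reduction}
For any abelian variety $A$ of ball type, the following are equivalent.
\begin{enumerate}
\item All the pairs $(Y_\alpha,\chi_\alpha)$ are algebraic.
\item The general Hodge conjecture holds for every companion of $A$.
\item The usual Hodge conjecture holds for $H^4(B^4,\bQ)$.
\item The general Hodge conjecture holds for $H^3(B^3,\bQ)$.
\item The general Hodge conjecture holds for $A_1\times A_0^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{domination}, to prove (2) it is enough to show that $M(X)=G(X)$ for every companion $X$ having $B$ as a factor. Let $X_0$ be the largest isogeny factor of $X$ of CM-type, and let $g\in M$. By Theorem~\ref{cm}(2), after multiplying $g$ by an element of $G$ we may assume that it acts trivially on $H^1(X_0,\bC)$.

Then $g$ fixes each $\chi_\alpha$. The module $Y_{\alpha,p_\alpha+1}$ is of degree one and is $G$-isomorphic to $\chi_\alpha^{-1}$, so $g$ fixes it too. Hence $g$ has determinant one on each $Y_\alpha$. Now $G'$ acts trivially on $H^1(X_0,\bC)$ and maps onto $\prod SL(Y_\alpha)$. So we may also assume that $g$ acts trivially on all $Y_\alpha$, and thus on all $Y_{\alpha,k}$. By Lemmas~\ref{domination} and~\ref{degreeone}, it then acts trivially on $H^1(X,\bC)$. This proves (2), which clearly implies (3), (4) and (5).

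For the converses we drop the index $\alpha$. Suppose that $Y_k$ is of degree one, where $1\le k<m$. Then there are inclusions of $M$-modules
\[
Y_{k+1}\subset Y_k\otimes Y\otimes\chi^{-1}\subset H^1(B,\bC)^{\otimes3}\subset H^3(B^3,\bC).
\]
The envelope of $Y_{k+1}$ has level one. Under (4) it lies in $N^1$, so $Y_{k+1}$ is of degree one by Lemma~\ref{degreeone}(2). Under (3), extend a $G$-embedding $Y_{k+1}\to H^1(B,\bC)$ to a $G$-homomorphism on $H^1(B,\bC)^{\otimes3}$. A polarization identifies this with a $G$-invariant element of $H^1(B,\bC)^{\otimes4}\subset H^4(B^4,\bC)$. It is therefore $M$-equivariant. In both cases (1) follows by induction on $k$.

Finally, for $1\le k\le m$ the module $Y_k$ embeds in $H^{2k-1}(A_1\times A_0^p,\bC)$. Under (5) it lies in $N^{k-1}$, and Lemma~\ref{degreeone}(2) gives (1).
\end{proof}

\begin{remark}\label{independent}
Suppose that every $\chi_\alpha$ occurs in $H^1(E,\bC)$, and consider only companions whose simple factors of CM-type are isogenous to $E$. Then Theorem~\ref{cm} is not needed. Indeed, the proof above shows that an element of $G$ acting trivially on $H^1(E)$ acts on $H^1(X)$ as an element of $G'$. So the characters $\psi$ in Lemma~\ref{domination} are powers of $H^{1,0}(E)$, and every $X_0$ may be taken to be a power of $E$. On such a power all Hodge classes are polynomials in divisors.
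\end{remark}

\section{Cyclic covers of elliptic curves}

\subsection{Covers of ball type}
Let $T$ be an elliptic curve, and let $C\to T$ be a connected Galois cover with group $\mu_d$, branched at $m=p+1\ge3$ points $x_1,\dots,x_m$. For $j\in(\bZ/d)^\times$, let $V_j\subset H^1(C,\bC)$ be the subspace on which $\zeta^*=\zeta^j$ for all $\zeta\in\mu_d$. These subspaces are conjugate to one another. The \emph{Prym variety} $P$ is the isogeny factor of the Jacobian with $H^1(P,\bC)=\bigoplus_jV_j$.

Write $\bC(C)=\bC(T)(w)$ with $\zeta^*w=\zeta w$ and $w^d=\phi\in\bC(T)$. Put
\[
a_i=\langle\ord_{x_i}(\phi)/d\rangle,\qquad s(j)=\sum_{i=1}^m\langle ja_i\rangle .
\]
The Chevalley--Weil formula gives $\dim V_j^{1,0}=m-s(j)$ and $\dim V_j^{0,1}=s(j)$.

We call the cover \emph{of ball type} if $s(j)\in\{1,p\}$ for all $j$. Assume this for the rest of the section, and identify the Galois group with $\mu_d$ in such a way that $s(1)=1$. The $j$ with $s(j)=1$ form a CM type of $\bQ(\mu_d)$. Let $\chi$ be the eigenline of $j=1$ in the $H^1$ of an abelian variety of this type, and let $Y=V_1$. Then $(Y,\chi)$ is a ball pair, and $\chi$ has type $(1,0)$.

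Call a cover \emph{sextic} if $\sum a_i=1$ and $6a_i\in\bZ$ for all $i$. Its degree $d$ is a multiple of $3$ but may be large. In this case $\langle ja_i\rangle$ equals $a_i$ if $j\equiv1\pmod3$, and $1-a_i$ otherwise. So a sextic cover is of ball type, and $\chi\cong H^{1,0}(E)$.

Sextic covers exist for $3\le m\le6$ and every $d$ divisible by $6$. To see this, write $6=e_1+\dots+e_m$ with $e_i>0$. Map the fundamental group of the punctured torus onto $\bZ/d$ by sending the loop around $x_i$ to $e_id/6$ and the two standard generators to $1$.

The condition of ball type is the criterion for the Lauricella system with exponents $a_1,\dots,a_m$ on $\bP^1$ to have finite monodromy. It always holds for $m=3$, and for $m=4$ it is described by Schwarz's list. For larger $m$ the list is short.

\begin{theorem}[Sasaki \cite{Sas}, Cohen and Wolfart \cite{CW}]\label{list}
If $m\ge5$, $s(1)=1$, and $s(j)\in\{1,m-1\}$ for all $j$, then $(a_i)$ is $(\frac13,\frac16,\frac16,\frac16,\frac16)$ or $(\frac16,\frac16,\frac16,\frac16,\frac16,\frac16)$, up to order.
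\end{theorem}

Our cover belongs to an algebraic family over a smooth irreducible base whose Kodaira--Spencer map is everywhere onto $H^1(C,T_C)^{\mu_d}$. One may take a component of the Hurwitz space with level structure; both $T$ and the branch points vary. ``Very general'' refers to such a family.

\begin{proposition}\label{generic}
\textup{(1)} The period map which assigns to a cover the hyperplane $Y^{1,0}\subset Y$ is a submersion.

\textup{(2)} For a very general cover, $\Lie G'$ maps onto $\fsl(V_j)$ for each $j$. In particular, $\Lie G'(P)_\bR$ is a sum of copies of $\fsu(p,1)$.

\textup{(3)} For a very general sextic cover, $G'(P)(\bR)\cong SU(p,1)^r$ with $r=\varphi(d)/2$, and $P$ is simple of dimension $(p+1)r$.
\end{proposition}

\begin{proof}
Let $s(j)=1$, and let $\omega_j$ span the line $V_{-j}^{1,0}$. The differential
\begin{equation}\label{differential}
H^1(C,T_C)^{\mu_d}\longrightarrow\Hom(V_j^{1,0},V_j^{0,1})
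\end{equation}
of the period map is the transpose of multiplication by $\omega_j$, from $V_j^{1,0}$ to the invariant quadratic differentials. Multiplication is injective, so \eqref{differential} is surjective. This proves (1).

At a very general point all Hodge tensors stay Hodge under deformation, so the differential of the period map of $P$ takes values in $\Lie G'(P)_\bC$. The image of this algebra in $\End V_j$ thus contains $\Hom(V_j^{1,0},V_j^{0,1})$. The same holds for the dual module $V_{-j}$. By complex conjugation the image also contains $\Hom(V_j^{0,1},V_j^{1,0})$. These two spaces generate $\fsl(V_j)$. The real group preserves the hermitian form on $V_j$ given by the polarization, which has signature $(p,1)$. This proves (2).

For (3), we show that the maps $\Lie G'(P)_\bC\to\fsl(V_j)$ with $s(j)=1$ have distinct kernels. It suffices to show this for the maps \eqref{differential}; equivalently, that the spaces $\omega_jV_j^{1,0}$ are distinct. Trivialize the canonical bundle of $T$. An eigenform on $C$ then has a divisor on $T$, with rational coefficients and of degree zero. As the cover is sextic,
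\[
\operatorname{div}\omega_j=z_j-\sum a_ix_i
\]
for a point $z_j\in T$, while the elements of $V_j^{1,0}$ have divisor at least $\sum(a_i-1)x_i$. Comparing dimensions gives
\[
\omega_jV_j^{1,0}=H^0\bigl(T,\mathcal O(x_1+\dots+x_m-z_j)\bigr).
\]
A divisor of degree $m\ge3$ is very ample, so this space determines $z_j$. If $z_j=z_{j'}$, then $\omega_j/\omega_{j'}$ is constant, and $j=j'$.

Hence $\Lie G'(P)_\bC=\bigoplus_{s(j)=1}\fsl(V_j)$. The $V_j$ are then irreducible, pairwise non-isomorphic and conjugate, so $P$ is simple.
\end{proof}

\subsection{Construction of the cycles}
Choose a smooth projective curve $R$ with a holomorphic $1$-form $\epsilon$ that spans a module isomorphic to $\chi$. For a sextic cover take $R=E$ and $\epsilon=dx/y$. The form $\bar\epsilon$ spans $\chi^{-1}$. We write $\bar\epsilon^{\,\boxtimes n}$ for its exterior product on $R^n$.

The next lemma supplies the cycles on the fibers. The finiteness of monodromy in the case of six lines is known from \cite{MSTY}; what we need is an algebraic correspondence.

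\begin{lemma}\label{fiber}
Let $k=2$, or let $k=3$ and $m\ge5$. Let $l_1,\dots,l_m$ define hyperplanes in general position in $\bP^{k-1}$. Let $F$ be a smooth projective $\mu_d$-equivariant model of the possibly reducible variety
\[
u^d=\textstyle\prod_il_i^{\,da_i},
\]
and let $\eta\ne0$ be a holomorphic $(k-1)$-form on $F$ with $\zeta^*\eta=\zeta\eta$. Then there is a subvariety $\Sigma\subset F\times R^{k-1}$ of dimension $k-1$ such that
\[
\int_\Sigma\eta\wedge\bar\epsilon^{\,\boxtimes(k-1)}\ne0 .
\]
\end{lemma}

\begin{proof}
Let $k=2$. The $\zeta^j$-eigenspace of $H^1(F,\bC)$ has Hodge numbers $(p-s(j),\,s(j)-1)$. It is purely of type $(1,0)$ if $s(j)=1$, and purely of type $(0,1)$ otherwise. So the tensor product of the $\zeta$-eigenspace with $\chi^{-1}$ has level zero, and this eigenspace is a sum of copies of $\chi$. By Lemma~\ref{degreeone} there is a divisorial correspondence $\gamma$ from $R$ to $F$ sending $\bar\epsilon$ to $\bar\eta$. Then $\int_\gamma\eta\wedge\bar\epsilon=\pm\int_F\eta\wedge\bar\eta\ne0$, and some component of $\gamma$ serves as $\Sigma$.

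Let $k=3$. The cover is sextic by Theorem~\ref{list}. Put $f=\prod l_i^{6a_i}$, a form of degree six. Let $S$ be a component of $F$ on which $\eta\ne0$. It is birational to $u^6=f$, and $\mu_6$ acts on it. Let $H$ be the $\zeta$-eigenspace of $\mu_6$ in the transcendental part of $H^2(S,\bC)$.

\emph{Step 1: $H$ is purely of type $(2,0)$.} Let $\iota\colon U\to\bP^2$ be the complement of the $m$ lines, and let $\mathcal L$ be the rank one local system on $U$ belonging to our character. Its monodromy about each line is nontrivial, and the lines cross normally, so $\iota_!\mathcal L=R\iota_*\mathcal L$. As $U$ is affine, $H^n(U,\mathcal L)=0$ for $n\ne2$. Thus $\dim H^2(U,\mathcal L)$ is the Euler characteristic of $U$, namely
\[
3-2m+\binom m2=\binom{m-2}2 .
\]
Transcendental cohomology is a birational invariant and injects into the cohomology of any dense open subset. Hence $\dim H\le\binom{m-2}2$.

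Conversely, let $\nu$ be the Euler $2$-form in the homogeneous coordinates of $\bP^2$. Consider the forms
\[
\frac{u\,g\,\nu}{l_1\cdots l_m},\qquad g\text{ homogeneous of degree }m-4 .
\]
Their exponent along the $i$-th line is at least $a_i-1>-1$. They are therefore square integrable, and so holomorphic on $S$. They span a subspace of $H$ of dimension $\binom{m-2}2$, which proves the claim.

The space $H\otimes\bar\epsilon\subset H^3(S\times E,\bC)$ is defined over $K$ and has type $(2,1)$. Its envelope $V$ therefore satisfies $V(1)\cong H^1(E^n,\bQ)$, where $n=\dim H$.

\emph{Step 2: $V$ is supported on a divisor.} Let $\Theta$ be a smooth projective model of the threefold $y^2=x^3+f(z)$, where $z$ runs over an affine chart of $\bP^2$. The part of $\Theta$ over a general line is a rational elliptic surface, since $\deg f=6$. So $\Theta$ is uniruled, and $H^3(\Theta)=N^1H^3(\Theta)$ by \cite{BS}. The rational map
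\[
q\colon S\times E\dashrightarrow\Theta,\qquad(z,u;x,y)\longmapsto(z,u^2x,u^3y),
\]
is birationally the quotient by the action $(u,x,y)\mapsto(\zeta u,\zeta^{-2}x,\zeta^{-3}y)$ of $\mu_6$. This action multiplies $H$ by $\zeta$, the form $\epsilon$ by $\zeta$, and $\bar\epsilon$ by $\zeta^{-1}$. It therefore fixes $V$. For $v\in V$ we get $q^*q_*v=6v$ on a dense open set. Since $q_*v$ vanishes on a dense open set, so does $v$.

\emph{Step 3: the cycle.} By Step 2 and \cite[8.2.8]{DelH}, $V$ lies in the image of a Gysin map from $H^1(Z,\bQ)$, where $Z$ resolves a divisor. By semisimplicity, the isomorphism $H^1(E^n,\bQ)\to V(1)$ lifts to a morphism into $H^1(Z,\bQ)$. Such a morphism is algebraic, and hence so is the isomorphism. The class $\bar\eta\otimes\epsilon\in V^{1,2}$ corresponds to a linear combination of the pullbacks of $\bar\epsilon$ to $E^n$. So there is a correspondence $\gamma$, of codimension two in $E\times S\times E$, which sends $\bar\epsilon$ to $\bar\eta\otimes\epsilon$. Then
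\[
\int_\gamma\eta\wedge\bar\epsilon^{\,\boxtimes2}=\pm\int_S\eta\wedge\bar\eta\cdot\int_E\epsilon\wedge\bar\epsilon\ne0,
\]
and we take for $\Sigma$ a suitable component of $\gamma$.
\end{proof}

\begin{theorem}\label{covers}
The pair $(Y,\chi)$ of every cover of ball type is algebraic.
\end{theorem}

\begin{proof}
By Lemma~\ref{families} we may assume that the cover is very general. The modules $Y_k$ are then irreducible, by Proposition~\ref{generic}(2). By Lemma~\ref{half} it suffices to find, for $2\le k\le\lceil m/2\rceil$, a curve $D$ and an algebraic correspondence which is nonzero on
\[
Y_k=\textstyle\bigwedge^kY\otimes\bar\epsilon^{\,\boxtimes(k-1)}\subset H^{2k-1}(C^k\times R^{k-1},\bC)
\]
and takes values in $H^1(D,\bC)$. Theorem~\ref{list} gives $m\le6$, so $k$ is as in Lemma~\ref{fiber}. Also $k\le p$, so we can choose a nonzero holomorphic $k$-form $\Omega\in\bigwedge^kY^{1,0}$ on $C^k$.

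Let $\Delta$ be the kernel of the product map $\mu_d^k\to\mu_d$. The form $\Omega$ is invariant under $\Delta$. It is also invariant under the symmetric group $S_k$, being an alternating tensor in classes of odd degree. Let $Q$ be a $\mu_d$-equivariant projective resolution of $C^k/(\Delta\rtimes S_k)$. The trace of $\Omega$ is a nonzero holomorphic $k$-form $\Omega_Q$ on $Q$, with $\zeta^*\Omega_Q=\zeta\Omega_Q$. Its class is the image of that of $\Omega$ under the graph of $C^k\dashrightarrow Q$.

The variety $Q$ maps to the symmetric power $T^{(k)}$. Its function field is obtained by adjoining $u=w(z_1)\cdots w(z_k)$. The divisor of $u^d$ on $T^{(k)}$ is $\sum_x\ord_x(\phi)D_x$, where $D_x=x+T^{(k-1)}$. The sum map $T^{(k)}\to T$ is a $\bP^{k-1}$-bundle, and each $D_x$ meets each fiber in a hyperplane. If $t\in T$ is not a sum of $k$ distinct branch points, then no $k$ of the $D_{x_i}$ meet in the fiber over $t$. Consequently a general fiber $Q_t$ of $Q\to T$ is a variety $F$ as in Lemma~\ref{fiber}.

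Fix a nonzero holomorphic $1$-form $\tau$ on $T$. Along a smooth fiber we can write $\Omega_Q=\tau\wedge\eta_t$, where $\eta_t$ is a holomorphic $(k-1)$-form on $Q_t$ with $\zeta^*\eta_t=\zeta\eta_t$. It is nonzero for general $t$.

Choose a very general $t_0\in T$, and let $\Sigma_0\subset Q_{t_0}\times R^{k-1}$ be given by Lemma~\ref{fiber}. Every component through $[\Sigma_0]$ of the relative Hilbert scheme of $Q\times R^{k-1}$ over $T$ dominates $T$. Take in it an irreducible curve through $[\Sigma_0]$ which dominates $T$, and let $D$ be its normalization. We obtain a finite map $t\colon D\to T$ and a flat family $\Sigma_b\subset Q_{t(b)}\times R^{k-1}$, $b\in D$. The function
\[
c(b)=\int_{\Sigma_b}\eta_{t(b)}\wedge\bar\epsilon^{\,\boxtimes(k-1)}
\]
is continuous and nonzero near a point over $[\Sigma_0]$.

Resolve the components of the total space of this family. Pulling back to them and pushing forward to $D$, with multiplicities, is an algebraic correspondence
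\[
\Phi\colon H^{2k-1}(Q\times R^{k-1},\bC)\longrightarrow H^1(D,\bC).
\]
The class $\Phi(\Omega_Q\wedge\bar\epsilon^{\,\boxtimes(k-1)})$ is represented by the direct image of a closed form of type $(k,k-1)$. This direct image is a closed current of type $(1,0)$, hence a holomorphic $1$-form. On a dense open subset of $D$ it is computed by integration along the fibers, and equals $\pm c\cdot t^*\tau$. It is thus a nonzero holomorphic form, and its class is nonzero. Composing $\Phi$ with the graph of $C^k\dashrightarrow Q$ gives the required correspondence.
\end{proof}

\section{The general Hodge conjecture}

Hermitian spaces over $K$ are classified by their signature and their determinant modulo norms from $K$ (Landherr \cite{Lan}). Determinants below are understood modulo norms.

\begin{theorem}\label{main}
Let $A$ be a product of abelian varieties $X$, each of which satisfies one of the following conditions.
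\begin{itemize}
\item[(a)] Every $\bQ$-simple ideal of $\Lie G'(X)$ is isomorphic to $\fsu(W)$ for a hermitian space $W$ over $K=\bQ(\sqrt{-3})$ of signature $(p,1)$, where either $2\le p\le4$, or $p=5$ and $\det W=-1$.
\item[(b)] $X$ is the Prym variety of a cyclic cover of an elliptic curve with $p+1\ge3$ branch points, and $\Lie G'(X)_\bR$ is a nonzero sum of copies of $\fsu(p,1)$.
\end{itemize}
Then the general Hodge conjecture holds for every companion of $A$. In particular, it holds for $A^n\times X_0$, for all $n$ and all $X_0$ of CM-type.
\end{theorem}

\begin{proof}
Each simple ideal of $\Lie G'(A)$ maps isomorphically onto an ideal of $\Lie G'(X)$ for one of the factors $X$. So $A$ is of ball type. By Theorem~\ref{reduction}, it suffices to find algebraic pairs as in Lemma~\ref{existence} for each $X$.

In case (b), the algebra $\Lie G'(X)_\bC$ is a sum of copies of $\fsl_{p+1}$. It acts faithfully on the sum of the conjugate modules $V_j$, each of dimension $p+1$. Hence it acts on each $V_j$ through an isomorphism of one factor with $\fsl(V_j)$, and every factor arises in this way. The Hodge numbers of $V_j$ are the signature of an invariant hermitian form, so they are $(p,1)$ or $(1,p)$. Thus the cover is of ball type. The conjugates of its pair $(Y,\chi)$ are the pairs required, by Theorem~\ref{covers}.

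For case (a), let $W$ be hermitian of signature $(p,1)$ over $K\subset\bC$. Put $Y=W\otimes_K\bC$, so that $W\otimes_\bQ\bC=Y\oplus\overline Y$. The positive definite hyperplanes of $Y$ form a ball $\mathbb B(W)$. Each one defines a polarizable Hodge structure on $W$, in which $Y^{1,0}$ is the hyperplane and $Y^{0,1}$ is its orthogonal complement. With $\chi=H^{1,0}(E)$ we obtain a ball pair $(Y,\chi)$. The pair constructed in Lemma~\ref{existence} from an ideal $\fsu(W)$ has this form, after conjugating the embedding of $K$ and the pair if necessary. Indeed, the element $e$ used there is self-adjoint with compact centralizer. So we must show that every point of $\mathbb B(W)$ gives an algebraic pair.

Take a cover $C\to T$ with $d=m=6$ and all $a_i=\frac16$. Let $W_0=V_1\cap H^1(C,K)$, with the hermitian form $\sqrt{-3}\int_Cv\wedge\bar v'$. It has signature $(5,1)$. We claim that $\det W_0=-1$.

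We have $W_0=H^1(T^\circ,\mathcal L)\otimes\bQ$, where $T^\circ$ is the punctured torus and $\mathcal L$ is a rank one local system of $\mathcal O_K$-modules. Its local monodromies are primitive sixth roots of unity $\zeta$, for which $1-\zeta$ is a unit. Therefore $H^1_c(T^\circ,\mathcal L)\cong H^1(T^\circ,\mathcal L)$. By Poincar\'e duality, cup product is a unimodular skew-hermitian form on this module modulo torsion. Our hermitian form is a rational multiple of $\sqrt{-3}$ times the cup product. Its determinant is thus $\pm27$ times a rational sixth power. Now $27$ is a norm, and the signature forces the negative sign. This proves the claim.

By Theorem~\ref{covers} and Proposition~\ref{generic}(1), the pairs are algebraic on a nonempty open subset of $\mathbb B(W_0)$. Consider the Kuga fiber variety over the quotient of $\mathbb B(W_0)$ by a torsion-free arithmetic subgroup of $SU(W_0)$. By Baire's theorem and Lemma~\ref{families}, the pairs are algebraic at every point of $\mathbb B(W_0)$. This settles the case $p=5$, where $W\cong W_0$.

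If $p\le4$, choose a positive definite space $W'$ of dimension $5-p$ and determinant $-\det W$. Then $W\perp W'\cong W_0$. Adding $W'\otimes_K\bC$ to a point of $\mathbb B(W)$ gives a point of $\mathbb B(W_0)$, whose pair is $(Y\oplus\chi^{\oplus(5-p)},\chi)$. By Lemma~\ref{half}(2), the pair $(Y,\chi)$ is algebraic.
\end{proof}

\begin{remark}
By Proposition~\ref{generic}, condition (b) holds for a very general cover of ball type. For $2\le p\le5$ and every $d$ divisible by $6$, sextic covers give simple abelian varieties of dimension $(p+1)\varphi(d)/2$ with $G'(\bR)\cong SU(p,1)^{\varphi(d)/2}$.

In case (a) with $p=5$, the simple companions not of CM-type have dimensions $6$, $15$ and $10$. The last one comes from $\bigwedge_K^3W_0$. Because $\det W_0=-1$, this is the sum of two copies of an absolutely irreducible rational representation of dimension $20$ \cite[\S3]{vG}. At a very general point of $\mathbb B(W_0)$ we obtain a tenfold with endomorphism ring $\bZ$, whose Hodge group is a form of $SL_6/\mu_3$ and not $Sp_{20}$. Its powers therefore carry Hodge classes which are not polynomials in divisors, and these are algebraic by Theorem~\ref{main}.

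For all products of the varieties in case (a), the sextic Prym varieties, and $E$, provided they have no other simple factor of CM-type, the proof is independent of Theorem~\ref{cm}; see Remark~\ref{independent}.
\end{remark}

\begin{remark}\label{limits}
The general Hodge conjecture for arbitrary abelian varieties of ball type is not proved here. By Theorem~\ref{list} there are no covers of ball type with $p>5$. For $r>1$, our Prym varieties depend on at most $p+1$ of the $rp$ moduli of their Hodge family. By Theorem~\ref{reduction}, what is missing in each remaining case is the general Hodge conjecture in degree three for the single variety $B^3$.
\end{remark}

\end{document}
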